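\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{{\overline X}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{h_{\mathrm{par}}}
\newcommand{\hP}{h_{P,\mathrm{par}}}
\newcommand{\aP}{a_{P,\mathrm{par}}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\loc}{\mathrm{loc}}
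\newcommand{\MHE}{\mathcal M_h^{\mathrm{par,HE}}}
\newcommand{\MKM}{\mathcal M_\beta^{\mathrm{KM}}}
\newcommand{\Mpst}{\mathcal M_{\mathrm{pst}}^{\mathrm{par}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\vol}{Vol}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Compactifying parabolic Hermitian--Einstein moduli]{A direct proof of the compactification theorem for parabolic Hermitian--Einstein moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li and Tian compactified the moduli space of rank-two parabolic Hermitian--Einstein connections with fixed determinant on a Gauduchon surface with a smooth divisor. We give a shorter proof of their theorem. Regularity along the divisor is deduced from scalar subharmonic functions, and the topology is given by an explicit metric.
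\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A moduli space of instantons on a closed four-manifold is compactified by recording the points where curvature concentrates \cite{Uh,DK}. Kronheimer--Mrowka proved the corresponding compactness theorem for $SU(2)$ instantons with prescribed holonomy around a surface \cite{KM93}. On projective surfaces, Biquard identified these instantons with parabolic bundles \cite{Biq}, whose moduli also have algebraic compactifications \cite{MY,BDP}. Li--Tian \cite{LT26} recently treated all Gauduchon surfaces and all determinants. The purpose of this paper is to simplify their proof.

Let $(\X,\omega)$ be a compact Gauduchon surface, $D$ a smooth connected divisor, and $X=\X\setminus D$. Fix a smooth rank-two bundle $E$, a line subbundle $L\subset E|_D$, a holomorphic structure $\mathcal P$ on $\det E$, and weights $0<\alpha_1<\alpha_2<1$. These data determine moduli spaces of parabolic Hermitian--Einstein connections, of polystable parabolic bundles, and of twisted ASD connections (Section~\ref{sec:pre}). The two main theorems of \cite{LT26} are as follows.

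\begin{theorem}\label{thm:A}
Taking the Chern connection in a suitable gauge, and forgetting the metric, define bijections
\[
\MKM(E,L;\aP)\xleftarrow{\ \sim\ }\MHE(E,L;\mathcal P)\xrightarrow{\ \sim\ }\Mpst(E,L;\mathcal P).
\]
\end{theorem}

We use these bijections to transfer the weighted Sobolev topology of $\MKM$ to the other two spaces. Let $\I$ be the set of isomorphism classes of data $(\F_*,H,\phi,Z_0,Z_1)$, where
\begin{enumerate}
\item $\F_*=(\F,M,\alpha_1,\alpha_2)$ is a parabolic bundle of rank two, and $\phi:\det\F\to\mathcal P$ is a holomorphic isomorphism;
\item $H$ is a compatible Hermitian--Einstein metric on $\F|_X$ with normalized determinant;
\item $Z_0,Z_1$ are effective zero-cycles on $\X$ which agree on $X$, and
\begin{equation}\label{eq:constraints}
c_2(E)=c_2(\F)+\deg Z_0,\qquad \deg L=\deg M+\deg Z_0-\deg Z_1.
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:B}
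The set $\I$ is a compact metric space, in which convergence is the ideal convergence of Definition~\ref{def:ideal}. It contains $\MHE(E,L;\mathcal P)$ as an open subset and induces on it the weighted Sobolev topology.

In particular, the closure of $\MHE(E,L;\mathcal P)$ in $\I$ is a compact, Hausdorff, second-countable, metrizable compactification, whose boundary points are data as in \textup{(i)--(iii)}.
\end{theorem}

The proof differs from that of \cite{LT26} in three places.

The first and hardest step is to put a compatible Hermitian--Einstein connection into the weighted Sobolev space. Li--Tian prove finite energy by difference quotients, apply the Sibner--Sibner normal form, pass to a mixed Coulomb gauge, improve the exponent by weighted elliptic theory, and then identify the topology of the patched bundle. We work with the metric instead. Its matrix is approximated by a harmonic one, and every harmonic term of low degree can be removed by a holomorphic change of frame. Iteration gives
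\[
|F_H|\le Cr^{\delta-1}\qquad\text{for every }\delta<\min\{\alpha_2-\alpha_1,\ 1-\alpha_2+\alpha_1\},
\]
where $r$ is the distance to $D$. The eigenlines of the holonomy around $D$ then reduce gauge fixing to the Hodge decomposition of one real $1$-form.

Second, we do not pass to $PU(2)$, so there are no lifting obstructions. Determinant-preserving isometries are unit quaternions, and we patch them by averaging and normalizing.

Third, we write down a metric on $\I$. This replaces neighbourhood bases, the uniqueness of ideal limits, the classification of bundle pairs and the metrization theorem.

Besides textbook material we import two things, both also imported in \cite{LT26}. One is the local $SU(2)$ theory of Kronheimer--Mrowka, namely \eqref{eq:W} and Theorem~\ref{thm:KM}. The other is the existence of a Hermitian--Einstein metric on a stable parabolic bundle \cite{LT25}, which is needed only for the second bijection of Theorem~\ref{thm:A}. No result of \cite{LT26} is used, but the definitions, including the two cycles, are taken from there.

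Several ingredients have earlier sources. The function $\tr(u+u^{-1})$ is Donaldson's \cite{Don}. Deducing continuity from the weak Harnack inequality follows Caffarelli \cite{Caf}. Iterated harmonic approximation is classical; see \cite{dBE} for a version on cones. Limit holonomy and curvature estimates under a finite-energy hypothesis are due to Sibner--Sibner \cite{SS} and R\aa de \cite{Rade}. The extension result of Section~\ref{sec:ext} is Biquard's \cite{Biq}; we prove the case we need, one variable at a time as in the Koszul--Malgrange theorem. The first term of our metric is a relaxed form of the $L^2$ distance between gauge orbits \cite[\S4.2]{DK}.

Sections~\ref{sec:pre} and~\ref{sec:KM} fix notation and state the local compactness theory. Sections~\ref{sec:reg} and~\ref{sec:ext} prove the two directions of the first bijection, and Section~\ref{sec:pst} proves the second. Section~\ref{sec:cpt} proves Theorem~\ref{thm:B}.

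\medskip
\noindent\textbf{Declaration of AI use.} This paper was written by an AI system.

\section{Preliminaries}\label{sec:pre}

The following notation is used throughout.
\begin{itemize}[leftmargin=2.2em]
\item $\X$ is connected, $\dd\db\omega=0$, and $\Delta=\ii\Lambda_\omega\dd\db=g^{j\bar k}\dd_j\dd_{\bar k}$.
\item $\sigma$ is the canonical section of $\mathcal O(D)$, and $\|\sigma\|$ is its norm in a smooth metric.
\item A \textbf{divisor chart} has holomorphic coordinates $y=(z,w)$ with $D=\{z=0\}$ and $z=re^{\ii\theta}$. In global estimates $r$ means $\|\sigma\|$.
\item $\alpha=\diag(\alpha_2,\alpha_1)$, $\gamma=2\beta=\alpha_2-\alpha_1$, and $\mu=\min\{\gamma,1-\gamma\}$.
\item As in \cite{LT26}, $2<p<\min\{p(\beta),2+\eta(\beta)\}$, with the constants of \cite[Propositions~2.4 and~4.11]{KM93}, and $1-2/p<\mu$.
\item $\delta$ is any number with $1-2/p<\delta<\mu$. Thus $r^{\delta-1}\in L^p$.
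\end{itemize}

\subsection{Parabolic bundles and compatible metrics}

\begin{lemma}\label{lem:remove}
Let $f$ be bounded and smooth on $U\setminus D$, with $\Delta f$ bounded below. Then $\Delta f\in L^1_\loc(U)$, and this function is the distributional Laplacian of $f$ on $U$. In particular, a bounded $f\in C^\infty(X)$ with $\Delta f\ge0$ is constant.
\end{lemma}

\begin{proof}
Let $\chi_\eps=\chi(\eps\log|z|)$, where $\chi:\mathbb R\to[0,1]$ vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Since $\log|z|$ is pluriharmonic off $D$, both $d\chi_\eps$ and $\dd\db\chi_\eps$ tend to $0$ in $L^1$. Hence, for a test function $\psi\ge0$,
\[
\int\chi_\eps\psi\,\Delta f=\int f\,\Delta^*(\chi_\eps\psi)\longrightarrow\int f\,\Delta^*\psi .
\]
Fatou's lemma and dominated convergence give the first assertion. For the second, $\Delta^*1=0$ gives $\int\Delta f=0$. So $\Delta f=0$ on $\X$, and the maximum principle applies.
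\end{proof}

The image of $\Delta$ on $C^\infty(\X)$ consists of the functions of mean zero. So a holomorphic line bundle $\mathcal S$ with weight $t$ has a metric $\|\sigma\|^{2t}h_S$, with $h_S$ smooth, for which
\begin{equation}\label{eq:line}
\ii\Lambda_\omega F=\frac{2\pi}{\vol\X}\pardeg\mathcal S,\qquad \pardeg\mathcal S:=\deg_\omega\mathcal S+t\int_D\omega .
\end{equation}
For $\mathcal P$ with weight $\alpha_1+\alpha_2$, call this metric $\hP$ and the constant $2\lambda$. Multiplication by $\|\sigma\|^{\alpha_1+\alpha_2}$ carries its Chern connection to an $h_P$-unitary connection $\aP$.

A \textbf{bundle pair} $(F,M)$ is a smooth Hermitian rank-two bundle $(F,h)$ with an identification $\det F=(P,h_P)$ and a line subbundle $M\subset F|_D$. All isomorphisms are required to respect determinants. We extend $M$ near $D$ and write $F=M\oplus M^\perp$ there. Choose a positive automorphism $G$ of $F|_X$ which equals $\|\sigma\|^\alpha$ near $D$ and has determinant $\|\sigma\|^{\alpha_1+\alpha_2}$. The model metric is $\hp=G^*h$.

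A \textbf{parabolic bundle} $\F_*$ is a holomorphic rank-two bundle $\F$ with a holomorphic line subbundle $M\subset\F|_D$ and the weights $\alpha_1,\alpha_2$. We always fix an isomorphism $\phi:\det\F\to\mathcal P$. Giving $\F$ any smooth metric with determinant $h_P$ produces an underlying pair $(F,M)$. We say that $\F_*$ has \textbf{type} $(E,L)$ if there is a smooth isomorphism $F\to E$ carrying $M$ to $L$.

A saturated rank-one subsheaf $\mathcal S\subset\F$ is a line bundle. It has weight $\alpha_2$ if $\mathcal S|_D$ maps into $M$, and weight $\alpha_1$ otherwise. The bundle $\F_*$ is \textbf{stable} if $\pardeg\mathcal S<\frac12\pardeg\mathcal P$ for all such $\mathcal S$. It is \textbf{polystable} if it is stable or a sum of two parabolic line bundles of equal degree. The isomorphism classes of polystable bundles of type $(E,L)$ form $\Mpst(E,L;\mathcal P)$.

In a divisor chart take a holomorphic frame $e=(e_1,e_2)$ with $e_1|_D\in M$. We use the multivalued holomorphic frame $ez^{-\alpha}$. A multivalued matrix function $v$ is \textbf{twisted} if $z^{-\alpha}vz^\alpha$ is single-valued. Twisted matrices are closed under products and adjoints, their norms and traces are single-valued, and a constant twisted matrix is diagonal.

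Let $f$ be a smooth unitary frame adapted to $M\oplus M^\perp$. From the frame $ez^{-\alpha}$ to the frame $fe^{-\ii\alpha\theta}$, the map $G$ has matrix $R=z^\alpha\widetilde Rz^{-\alpha}$, where $\widetilde R$ is smooth and invertible and $\widetilde R_{21}|_D=0$. Therefore
\begin{equation}\label{eq:R}
|R|+|R^{-1}|\le C,\qquad |dR|\le Cr^{\mu-1}.
\end{equation}
So a metric $H$ on $\F|_X$ is mutually bounded with $\hp$ exactly when, in each chart, its matrix $u$ in the frame $ez^{-\alpha}$ is bounded with bounded inverse. It is \textbf{compatible} if in addition $\db(\hp^{-1}H)\in L^2$ and $\Lambda_\omega F_H\in L^1$.

\begin{lemma}\label{lem:extend}
A holomorphic map $\F\to\F'$ defined off $D$ and bounded for the model metrics extends across $D$ and maps $M$ into $M'$.
\end{lemma}

\begin{proof}
If $\Gamma$ is its matrix in frames $e,e'$, then $z^\alpha\Gamma z^{-\alpha}$ is bounded. So the diagonal entries of $\Gamma$ are bounded, $\Gamma_{12}=O(r^{-\gamma})$, and $\Gamma_{21}=O(r^\gamma)$, where $0<\gamma<1$.
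\end{proof}

Suppose $H$ is Hermitian--Einstein and mutually bounded with $\hp$. Then $\log(\det H/\hP)$ is bounded and has constant Laplacian, so it is constant by Lemma~\ref{lem:remove}. We \textbf{normalize} $H$ by $\det H=\hP$; then $\ii\Lambda_\omega F_H=\lambda$.

\begin{definition}
An \textbf{HE triple} is a triple $(\F_*,H,\phi)$ with $H$ a normalized compatible Hermitian--Einstein metric. The isomorphism classes of HE triples of type $(E,L)$ form $\MHE(E,L;\mathcal P)$. A \textbf{unitary representative} of a triple is a connection $\Theta_*\nabla^H$, where $\Theta:(F|_X,H)\to(F|_X,h)$ is a smooth isometry of determinant $\|\sigma\|^{\alpha_1+\alpha_2}$.
\end{definition}

By Lemma~\ref{lem:extend}, \emph{two HE triples are isomorphic if and only if their unitary representatives are isomorphic over $X$}. So $\MHE$ is also the set of unitary representatives on $E|_X$ modulo $\Gamma(X,SU(E))$, which is the definition in \cite{LT26}.

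\subsection{Weighted connections}

Use $\sigma$ to identify a neighbourhood $N$ of $D$ with a disc bundle in $\mathcal O(D)|_D$, and put $\ii\eta=(\dd-\db)\log\|\sigma\|$. Up to smooth forms, $\eta$ equals both $d\theta$ and the angular form of $N$. (For another tubular neighbourhood the angular form changes by a smooth form and an exact form; a diagonal gauge transformation absorbs the latter.)

A \textbf{model connection} on $(F,M)$ is a smooth unitary connection $A_0$ over $X$, with determinant $\aP$, which near $D$ equals $A_{\mathrm{sm}}+\ii\alpha\eta$. Here $A_{\mathrm{sm}}$ is smooth across $D$ and preserves $M\oplus M^\perp$. For forms with values in $\Hom(F,F')$, define $W^{m,p}_\beta$ by requiring $\nabla_0^js\in L^p(X)$ for $j\le m$, where $\nabla_0$ is induced by the model connections. By \cite[Proposition~3.7]{KM93}, for $m=1,2$ and near $D$,
\begin{equation}\label{eq:W}
s\in W^{m,p}_\beta\iff s_{\diag}\in W^{m,p}\ \text{ and }\ r^{j-m}\nabla^js_\off\in L^p\ \ (0\le j\le m),
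\end{equation}
with equivalent norms. Thus $W^{1,p}_\beta\subset W^{1,p}\subset L^{2p}$, and $W^{2,p}_\beta$ embeds compactly in $C^0$, with off-diagonal parts vanishing on $D$. Moreover, $W^{2,p}_\beta$ is an algebra acting continuously on $W^{1,p}_\beta$.

\begin{definition}
A \textbf{weighted connection} is $A=A_0+a$, with $a\in W^{1,p}_\beta$ trace-free and skew-Hermitian. It is \textbf{ASD} if the trace-free part $F_A^\perp$ of its curvature is anti-self-dual; equivalently, $F_A^{0,2}=0$ and $\ii\Lambda_\omega F_A=\lambda$. The space $\MKM(E,L;\aP)$ is the quotient of the set of weighted ASD connections on $(E,L)$ by the $W^{2,p}_\beta$ sections of $SU(E)$, with the quotient topology.
\end{definition}

\begin{lemma}\label{lem:gauge}
Let $A,A'$ be weighted connections on two pairs over $U$. Let $\Psi\in W^{1,1}_\loc$ be a unitary isomorphism with $\Psi^*A'=A$, defined off $D$ and a finite set. Then $\Psi\in W^{2,p}_{\beta,\loc}(U)$, so $\Psi$ is a continuous isomorphism of pairs over $U$. If $\Psi_n^*A_n'=A_n$ and $A_n,A_n'$ converge in $W^{1,p}_\beta$, then a subsequence of $\Psi_n$ converges in $W^{2,p}_{\beta,\loc}$.
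\end{lemma}

\begin{proof}
The equation is $\nabla_0\Psi=\Psi a-a'\Psi$. As $\Psi$ is bounded, it gives $\nabla_0\Psi\in L^{2p}$, and its derivative gives $\nabla_0^2\Psi\in L^p$. Points are removable for these Sobolev functions. For a sequence the bounds are uniform, so a subsequence converges in $C^0$. The same two equations then give convergence of $\nabla_0\Psi_n$ in $L^{2p}$ and of $\nabla_0^2\Psi_n$ in $L^p$.
\end{proof}

Since $\mathbb R\cdot SU(2)$ is the algebra of quaternions, the real multiples of unitary isomorphisms $F_x\to F_x'$ form a real vector bundle $\HH(F,F')\subset\Hom(F,F')$. Its norm is multiplicative, and unitary isomorphisms are its unit sections. So if local unitary isomorphisms $\Psi_j$ are close on overlaps and $\chi_j$ is a partition of unity, then
\begin{equation}\label{eq:patch}
\Psi=\sum\nolimits_j\chi_j\Psi_j\Big/\Big|\sum\nolimits_j\chi_j\Psi_j\Big|
\end{equation}
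is a unitary isomorphism. In particular, \emph{a continuous unitary isomorphism of pairs can be approximated by one as regular as the given adapted frames}. To see this, take the $\Psi_j$ constant in those frames on a fine cover, and diagonal on the sets meeting $D$.

\begin{lemma}\label{lem:CW}
There is a constant $\kappa_0$, independent of $(F,M)$, such that every weighted ASD connection on $(F,M)$ satisfies
\[
\frac1{8\pi^2}\int_X|F_A^\perp|^2=c_2(F)-2\beta\deg M+\kappa_0 .
\]
\end{lemma}

\begin{proof}
The left side equals $\frac1{8\pi^2}\int\tr(F_A^\perp\wedge F_A^\perp)$. This integral is continuous in $a\in W^{1,p}_\beta$. Smooth forms $a$ that are diagonal near $D$ are dense, and for them the transgression form is smooth on $\X$. So we may evaluate the integral at $A_0$. For a cutoff $\chi$ equal to $1$ near $D$, the form $-d(\chi\eta)/2\pi$ represents the class of $D$. The value is therefore
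\[
c_2(F)-\tfrac14c_1(P)^2-\beta\bigl(2\deg M-c_1(P)\cdot D\bigr)-\beta^2D^2.\qedhere
\]
\end{proof}

\section{Local Kronheimer--Mrowka compactness}\label{sec:KM}

We consider small coordinate balls $B$ whose centre $x$ lies in $D$, or which miss $D$. Over $B$, fix a smooth unit section of $P$ and use frames with that determinant. Then the trace-free part of a weighted connection is an $SU(2)$ connection of the kind studied in \cite{KM93}, and our gauge transformations are $SU(2)$-valued.

Let $\Psi:(F,M)\to(F',M')$ be a continuous isomorphism over $\dd B$. Use it to glue $(F',M')|_B$ to $(F,M)|_B$, the latter with reversed orientation. Let $k_x(\Psi)$ be the second Chern number of the resulting bundle on $S^4$. Let $l_x(\Psi)$ be minus the degree of the resulting line bundle on $S^2$, and put $l_x(\Psi)=0$ if $x\notin D$. These \textbf{labels} are homotopy invariants, and they vanish if $\Psi$ extends over $B$. If $\Psi$ is defined outside finitely many disjoint balls, then excision gives
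\begin{equation}\label{eq:excision}
c_2(F')-c_2(F)=\sum k_x(\Psi),\qquad \deg M-\deg M'=\sum l_x(\Psi).
\end{equation}

\begin{theorem}[Uhlenbeck; Kronheimer--Mrowka]\label{thm:KM}
There is $\eps_0>0$ such that the following hold for weighted ASD $SU(2)$ connections on each sufficiently small ball $B$.
\begin{enumerate}
\item If $\int_B|F_{A_n}|^2\le\eps_0$, then after $W^{2,p}_\beta$ gauge transformations a subsequence converges in $W^{1,p}_\beta$ on a concentric ball depending only on $B$.
\item A locally weighted ASD connection of finite energy on the trivial pair over $B\setminus\{x\}$ is isomorphic to the restriction of a weighted ASD connection on $B$.
\item Let $A_n,A$ be defined on $B$ and have bounded energy. Suppose $\Psi_n^*A_n\to A$ in $W^{1,p}_\beta$ on compact subsets of $B\setminus\{x\}$. Then along a subsequence the labels of $\Psi_n$ are constants $k,l$, with
\[
k\ge0,\qquad k+l\ge0,\qquad |F_{A_n}|^2\,dV\rightharpoonup|F_A|^2\,dV+8\pi^2(k+2\beta l)\delta_x .
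\]
\end{enumerate}
\end{theorem}

For $x\notin D$ see \cite{Uh} and \cite[\S4.4]{DK}. For $x\in D$, parts (i) and (ii) are \cite[Propositions~7.4 and~7.7]{KM93}. Part (iii) is the analysis at one point carried out in \cite[\S7(iv), Proposition~8.1]{KM93}, with the inequalities supplied by \cite[Proposition~2.10]{KM11}. The labels in (iii) do not depend on the choice of $\Psi_n$ and $A$. Indeed, by Lemma~\ref{lem:gauge}, two choices differ by maps that subconverge locally uniformly to an isomorphism extending over $B$.

\section{From parabolic Hermitian--Einstein to twisted ASD connections}\label{sec:reg}

\subsection{Curvature decay from boundedness}

\begin{theorem}\label{thm:decay}
Let $H$ be a normalized Hermitian--Einstein metric on $\F|_X$, mutually bounded with $\hp$. Then $H$ is compatible. Its matrix $u$ in the frame $ez^{-\alpha}$ satisfies $r|du|\to0$ as $r\to0$, locally uniformly, and
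\begin{equation}\label{eq:decay}
|F_H|\le Cr^{\delta-1},\qquad|\nabla F_H|\le Cr^{\delta-2}.
\end{equation}
\end{theorem}

Both $\det u$ and $\tr F_H$ are smooth across $D$, so we may replace $u$ by $u/\sqrt{\det u}$. Then $u$ is a \textbf{bounded solution}: a smooth positive twisted matrix off $D$, with $u^{\pm1}$ bounded and $\Lambda_\omega\db(u^{-1}\dd u)=0$. If $\Gamma$ is holomorphic and twisted, with $\Gamma^{\pm1}$ bounded, then $\Gamma^*u\Gamma$ is another bounded solution. It is the same metric in another frame.

The equation gives
\begin{equation}\label{eq:HE}
\Delta u=g^{j\bar k}\,\dd_{\bar k}u\,u^{-1}\dd_ju,\qquad
\Delta u^{-1}=g^{j\bar k}\,u^{-1}\dd_ju\,u^{-1}\dd_{\bar k}u\,u^{-1}.
\end{equation}
Both right sides are nonnegative matrices, and $\Delta\tr u\ge c|du|^2$. Hence
\[
q=\tr(u+u^{-1}-2)\quad\text{satisfies}\quad C^{-1}|u-1|^2\le q\le C|u-1|^2,\quad\Delta q\ge c|du|^2 .
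\]
By Lemma~\ref{lem:remove} the inequalities for $\Delta\tr u$ and $\Delta q$ hold across $D$, and $du\in L^2_\loc$. Testing with a cutoff, and applying the mean value inequality for subsolutions \cite[\S8.6]{GT}, we get
\begin{equation}\label{eq:mean}
\rho^{-2}\int_{B_{s\rho}}|du|^2+\sup_{B_{s\rho}}|u-1|^2\le C_s\,\rho^{-4}\int_{B_\rho}|u-1|^2\qquad(0<s<1).
\end{equation}
The constant depends only on $s$, the bounds for $u^{\pm1}$, and $C^2$ bounds for the metric $\omega$.

\begin{lemma}\label{lem:cont}
A bounded solution has a limit at each point of $D$, and the limit is diagonal.
\end{lemma}

\begin{proof}
Centre the balls at the point, and put $m(\rho)=\sup_{B_\rho}\tr u$. Test $\Delta\tr u\ge c|du|^2$ with a cutoff. Then apply the weak Harnack inequality \cite[Theorem~8.18]{GT} to the nonnegative supersolution $m(4\rho)-\tr u$ on $B_{4\rho}$. This gives
\[
\rho^{-2}\int_{B_\rho}|du|^2\le C\rho^{-4}\int_{B_{2\rho}}\bigl(m(4\rho)-\tr u\bigr)\le C\bigl(m(4\rho)-m(\rho)\bigr).
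\]
The right side tends to $0$ because $m$ is bounded and monotone. By Rellich's theorem off $D$ and boundedness, $u(\rho_ny)$ converges in $L^2(B_1)$ to a constant twisted matrix, for some $\rho_n\to0$. This matrix is positive and diagonal; write it as $\Gamma^{-2}$. Now \eqref{eq:mean} gives $\sup_{B_{\rho_n/2}}|\Gamma u\Gamma-1|\to0$.
\end{proof}

\begin{lemma}\label{lem:interior}
Suppose a solution satisfies $|u-1|\le\eps$ on a ball $B_\rho(y)$ that misses $D$. If $\eps$ is small, then $\rho^j|\nabla^ju|(y)\le C\eps$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Shrink the ball slightly and scale it to radius $1$. Let $d$ be the distance to its boundary, and put $m=\sup d\,|du|<\infty$. Since $|\Delta u|\le C|du|^2$, the linear gradient estimate on balls of radius $td$ gives $m\le C_1(\eps/t+tm^2)$ for $0<t\le\frac12$. Taking $t=\min\{\frac12,(2C_1m)^{-1}\}$ gives $m\le\max\{4C_1\eps,\,4C_1^2\eps m\}$. So $m\le4C_1\eps$ if $4C_1^2\eps<1$. The $W^{2,s}$ estimates for large $s$ and the Schauder estimates for \eqref{eq:HE} give the rest.
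\end{proof}

The next lemma says that the low-order part of a linearized solution is an infinitesimal holomorphic change of frame.

\begin{lemma}\label{lem:harmonic}
Let $v$ be a Hermitian twisted matrix on $B_1\setminus D$, harmonic for the Euclidean metric, with $|v|\le1$. There is a holomorphic twisted matrix $\xi$, with $|\xi|\le C_2$ on $B_1$, such that
\[
\rho^{-4}\int_{B_\rho}|v-\xi-\xi^*|^2\le C\rho^{2+2\mu}\qquad(\rho\le\tfrac12).
\]
The constants depend only on $\gamma$.
\end{lemma}

\begin{proof}
The diagonal entries are harmonic across $D$ by Lemma~\ref{lem:remove}. Their affine Taylor polynomials are real, so they equal $\xi_{jj}+\bar\xi_{jj}$ with $\xi_{jj}$ holomorphic.

For $v_{12}$ we use spherical harmonics. For $m\in\gamma+\mathbb Z$, let $V_{m,j}$ consist of the functions $r^{|m|}e^{\ii m\theta}Q(r^2,w,\bar w)$, where $Q$ is a polynomial of degree at most $j$ in $y$. These spaces span a dense subspace of $L^2$ on the sphere $|y|=\frac34$. If $f$ is a bounded harmonic function with this monodromy, then $|f|^2$ is subharmonic across $D$. By the maximum principle, the endomorphism $f\mapsto\Delta((\frac9{16}-|y|^2)f)$ of $V_{m,j}$ is injective, hence surjective. So each element of $V_{m,j}$ agrees on the sphere with a harmonic element.

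By Green's formula we obtain an orthonormal basis on the sphere consisting of homogeneous harmonic functions. The expansion of $v_{12}$ in this basis converges on every smaller sphere as well, again by subharmonicity. The degrees have the form $|m|+j$, so the only terms of degree less than $1+\mu$ are $az^\gamma$ and $b\bar z^{1-\gamma}$. Put $\xi_{12}=az^\gamma$ and $\xi_{21}=\bar bz^{1-\gamma}$. Parseval's identity gives the estimate.
\end{proof}

\begin{proposition}\label{prop:improve}
There are $\vartheta\in(0,\frac14)$ and $\eps_1>0$ with the following property. Let $\omega$ be $\eps_1$-close to the Euclidean metric in $C^2(B_1)$. Let $u$ be a bounded solution on $B_1$ with $|u-1|\le\eps\le\eps_1$. Then there is a holomorphic twisted $\Gamma$, with $|\Gamma-1|\le C_2\eps$, such that
\[
|\Gamma^*u\Gamma-1|\le\vartheta^{1+\delta}\eps\quad\text{on }B_\vartheta .
\]
\end{proposition}

\begin{proof}
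Fix $\vartheta$ and suppose that no $\eps_1$ works. Take counterexamples $u_n$ with $\eps_n\to0$ and with metrics tending to the Euclidean one. Put $v_n=(u_n-1)/\eps_n$. Then $|v_n|\le1$, and $dv_n$ is bounded in $L^2_\loc$ by \eqref{eq:mean}. By \eqref{eq:HE}, $|\Delta_nv_n|\le C\eps_n|dv_n|^2$, which tends to $0$ in $L^1_\loc$. So a subsequence converges almost everywhere to a matrix $v$ as in Lemma~\ref{lem:harmonic}.

Put $\Gamma_n=1-\eps_n\xi$. Then $(\Gamma_n^*u_n\Gamma_n-1)/\eps_n\to v-\xi-\xi^*$ boundedly almost everywhere. Applying \eqref{eq:mean} to the solutions $\Gamma_n^*u_n\Gamma_n$ on $B_{2\vartheta}$ gives
\[
\limsup_n\ \eps_n^{-1}\sup_{B_\vartheta}|\Gamma_n^*u_n\Gamma_n-1|\le C_3\vartheta^{1+\mu},
\]
where $C_3$ depends only on $\gamma$. This is a contradiction if $C_3\vartheta^{\mu-\delta}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
In the frame $ez^{-\alpha}$ we have $\hp^{-1}H=(R^*R)^{-1}u$. Since $du$ and $dR$ lie in $L^2_\loc$, the metric $H$ is compatible.

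Fix $x_0\in D$. By Lemma~\ref{lem:cont}, a constant diagonal change of frame arranges $u(x_0)=1$. Lemma~\ref{lem:interior}, on balls of radius comparable to $r$, shows that $r|du|\to0$ at $x_0$.

For $x\in D$ near $x_0$, make an affine change of coordinates that preserves $\{z=0\}$, is centred at $x$, and makes $\omega(x)$ Euclidean. After scaling by a small $\rho_0$ independent of $x$, Proposition~\ref{prop:improve} applies with $\eps=\eps_1$; we take $\eps_1$ small enough that $\Gamma$ is invertible and Lemma~\ref{lem:interior} applies. Scaling by $\vartheta$ preserves the hypothesis on $\omega$, so we can iterate. For each $k$ we obtain a holomorphic frame on $B_{\rho_0\vartheta^k}(x)\setminus D$ in which the matrix $u_k$ of the metric satisfies
\[
|u_k-1|\le\eps_1\vartheta^{k(1+\delta)}.
\]
Given $y=(z,w)$ near $x_0$, take $x=(0,w)$ and the largest $k$ with $y\in B_{\rho_0\vartheta^k/2}(x)$. Then $\vartheta^k$ is comparable to $r$, and Lemma~\ref{lem:interior} gives $|\nabla^ju_k|(y)\le Cr^{1+\delta-j}$ for $j=1,2,3$. The norms of the curvature and of its covariant derivative do not depend on the frame. This proves \eqref{eq:decay} near $x_0$, and $D$ is compact.
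\end{proof}

\subsection{A weighted gauge from holonomy}

\begin{proposition}\label{prop:weighted}
Every HE triple has a unitary representative which is a weighted ASD connection on its underlying pair. This holds for any choice of $h$, of the extension of $M$, and of $A_0$.
\end{proposition}

\begin{proof}
Write $H=G^*(h(b\,\cdot,\cdot))$, and let $A=A_0+a$ be the representative given by $\Theta=b^{1/2}G$. In the frames used in \eqref{eq:R}, we have $b=(R^*)^{-1}uR^{-1}$, the form of $\nabla^H$ is $u^{-1}\dd u$, and the form of $A_0$ is smooth. So Theorem~\ref{thm:decay} and \eqref{eq:R} give
\begin{equation}\label{eq:small}
r|a|\to0\quad\text{as }r\to0.
\end{equation}

\emph{Step 1: the splitting.} For $y\in N\setminus D$, let $\Hol(y)$ be the holonomy of $A$ around the orbit of $y$ under the rotations of $N$. By \eqref{eq:small}, $\Hol\to e^{-2\pi\ii\alpha}$ uniformly as $r\to0$. The two eigenvalues of this limit are distinct. So near $D$ there is an orthogonal eigenprojection $\Pi$ of $\Hol$ which is asymptotic to the projection $\Pi_0$ onto $M$.

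The derivative $\nabla_Y\Hol$ is, up to sign, the integral over $t\in[0,2\pi]$ of $F_A(\dd_t,Y_t)$ composed with parallel transports along the orbit. Here $Y_t$ is the rotated vector and $|\dd_t|\le Cr$. The same formula gives the derivatives of those parallel transports. Taking suprema over the orbit, we get
\[
|\nabla_A\Hol|\le Cr\sup|F_A|,\qquad |\nabla_A^2\Hol|\le C\sup\bigl(|F_A|+r|\nabla_AF_A|+r^2|F_A|^2\bigr).
\]
By \eqref{eq:decay} and the Cauchy integral for $\Pi$,
\begin{equation}\label{eq:Pi}
|\nabla_A\Pi|\le Cr^\delta,\qquad|\nabla_A^2\Pi|\le Cr^{\delta-1}.
\end{equation}

Near $D$, the endomorphism $\Pi_0\Pi+(1-\Pi_0)(1-\Pi)$ is a positive multiple of a section $s$ of $SU(F)$ with $s\Pi s^{-1}=\Pi_0$. We have $s\to1$. We also have $r|\nabla_0s|\to0$, because $\nabla_0\Pi_0=0$ and $\nabla_0\Pi=\nabla_A\Pi-[a,\Pi]$. Apply the gauge transformation $\exp(\chi\log s)$, where $\chi$ is a cutoff equal to $1$ near $D$. Then $\Pi=\Pi_0$ near $D$, and \eqref{eq:small} and \eqref{eq:Pi} still hold. Since $\nabla_A\Pi_0=[a,\Pi_0]$, we have $a_\off=[\nabla_A\Pi_0,\Pi_0]$. Therefore
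\begin{equation}\label{eq:off}
|a_\off|\le Cr^\delta,\qquad|\nabla_Aa_\off|\le Cr^{\delta-1}.
\end{equation}

\emph{Step 2: the diagonal part.} Near $D$ write $a_{\diag}=\ii\zeta\,(2\Pi_0-1)$, and extend the real $1$-form $\zeta$ to $X$ by a cutoff. Near $D$,
\[
\ii\,d\zeta\,(2\Pi_0-1)=(F_A-F_{A_0}-a_\off\wedge a_\off)_{\diag},
\]
so $d\zeta\in L^p$. By \eqref{eq:small}, $\zeta\in L^1$ and $\eps^{-1}\int_{\eps<r<2\eps}|\zeta|\to0$. Hence this $d\zeta$ is also the distributional derivative on $\X$. The Hodge decomposition on $\X$ gives $\zeta=df+\zeta'$ with $\zeta'\in W^{1,p}(\X)$, and $f$ is smooth on $X$ by elliptic regularity.

The gauge transformation $\exp(\ii\chi f(2\Pi_0-1))$ replaces $\zeta$ by $\zeta'$ near $D$. It commutes with $\Pi_0$, so it preserves \eqref{eq:off}. Now $a_{\diag}\in W^{1,p}$, the form $a_\off$ is bounded, and
\[
\nabla_0a_\off=\nabla_Aa_\off-[a,a_\off]\in L^p .
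\]
Thus $a\in W^{1,p}_\beta$. The ASD equation is gauge invariant.
\end{proof}

To an HE triple of type $(E,L)$, transported to $(E,L)$, we now assign the class of this representative. By Lemma~\ref{lem:gauge} the class is independent of all choices. Since the representative determines the triple, we obtain an injective map
\[
\mathfrak R:\MHE(E,L;\mathcal P)\longrightarrow\MKM(E,L;\aP).
\]

\section{From twisted ASD connections to parabolic Hermitian--Einstein}\label{sec:ext}

\begin{lemma}[cf.\ \cite{Biq}]\label{lem:frame}
Let $A=d+\ii\alpha\,d\theta+a$ in a divisor chart, with $a\in W^{1,p}$ and $F_A^{0,2}=0$. Near the origin there is a bounded matrix $s$, with bounded inverse, such that $\db_A(s\,r^\alpha)=0$ off $D$.
\end{lemma}

\begin{proof}
After scaling, $a$ is defined on the unit bidisc $\DD_z\times\DD_w$, and its $W^{1,p}$ norm is as small as we like. The equations to be solved are
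\[
\mathcal Ds+a_{\bar z}s=0,\qquad\dd_{\bar w}s+a_{\bar w}s=0,\qquad\text{where }\ \mathcal Ds=r^\alpha\,\dd_{\bar z}(r^{-\alpha}s\,r^\alpha)\,r^{-\alpha}.
\]
The derivation $\mathcal D$ acts on the entries of $s$ as $m\,\dd_{\bar z}\,m^{-1}$, with $m=1$, $r^\gamma$ or $zr^{-\gamma}$. It has the right inverse $Tf=m\,T_0(f/m)$, where $T_0$ is the Cauchy transform on $\DD$. If $|m|=r^t$ with $t\in\{\gamma,1-\gamma\}$, then $t>1-2/p$, and H\"older's inequality gives
\[
|Tf(z)|\le C|z|^t\,\bigl\||\zeta|^{-t}|z-\zeta|^{-1}\bigr\|_{L^{p/(p-1)}}\|f\|_{L^p}\le C|z|^{1-2/p}\|f\|_{L^p}.
\]
So $T$ is bounded from $L^p(\DD_z)$ to the Banach algebra $\mathcal C$ of continuous matrices on $\overline{\DD}_z$.

As $p>2$, the form $a$ is small in both $W^{1,p}(\DD_w,L^p(\DD_z))$ and $L^p(\DD_w,\mathcal C)$. By contraction, $s_1=1-T(a_{\bar z}s_1)$ has a solution close to $1$ in $W^{1,p}(\DD_w,\mathcal C)$. It solves the first equation, and
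\[
b=s_1^{-1}(\dd_{\bar w}s_1+a_{\bar w}s_1)
\]
is small in $L^p(\DD_w,\mathcal C)$. The operators $\mathcal D+a_{\bar z}$ and $\dd_{\bar w}+a_{\bar w}$ commute, because $F_A^{0,2}=0$. Hence $\mathcal Db=0$ off $D$. In other words, $b$ takes values in the closed subalgebra $\mathcal H\subset\mathcal C$ annihilated by $\mathcal D$ for $z\ne0$.

By contraction again, now with the Cauchy transform in $w$, the equation $s_2=1-T_0(bs_2)$ has a solution close to $1$ in $C^0(\overline\DD_w,\mathcal H)$. Then $s=s_1s_2$ solves both equations.
\end{proof}

A \textbf{twisted instanton} is a Hermitian bundle over $X$ with determinant $P$, together with a unitary connection which near each point of $\X$ is isomorphic, off $D$, to a weighted ASD connection on a local bundle pair.

\begin{proposition}\label{prop:extension}
Every twisted instanton is isomorphic over $X$ to a unitary representative of an HE triple.
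\end{proposition}

\begin{proof}
By interior regularity for the ASD equation, the connection is smooth in local Coulomb gauges on $X$, and these gauges form a smooth atlas. So it is the Chern connection of a Hermitian--Einstein metric $H$ on a holomorphic bundle over $X$.

Near each point of $D$, Lemma~\ref{lem:frame} gives a holomorphic frame $e$ in which $H$ has matrix $r^\alpha s^*s\,r^\alpha$. Its matrix in the frame $ez^{-\alpha}$ is then bounded with bounded inverse. By Lemma~\ref{lem:extend}, the transition functions between these frames extend across $D$, as do their inverses, and they preserve the line spanned by $e_1|_D$. This defines $\F_*$.

Multiplication by $\|\sigma\|^{-\alpha_1-\alpha_2}$ is a holomorphic isometry from $(\det\F|_X,\det H)$ to $(\mathcal P|_X,\hP)$. It and its inverse are bounded in local holomorphic frames, so it extends to an isomorphism $\phi$. Finally, $H$ is compatible by Theorem~\ref{thm:decay}.
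\end{proof}

\begin{proof}[Proof of the first bijection in Theorem~\ref{thm:A}]
It remains to show that $\mathfrak R$ is onto. Let $A$ be a weighted ASD connection on $(E,L)$. Proposition~\ref{prop:extension} gives an HE triple, and Proposition~\ref{prop:weighted} gives a weighted representative $A'$ on its underlying pair $(F,M)$. The connections $A$ and $A'$ are isomorphic over $X$. By Lemma~\ref{lem:gauge} and \eqref{eq:patch}, the two pairs are smoothly isomorphic. So the triple has type $(E,L)$, and its image under $\mathfrak R$ is $[A]$ by Lemma~\ref{lem:gauge}.
\end{proof}

\section{Parabolic polystability}\label{sec:pst}

\begin{theorem}[{\cite[Theorem~1.1]{LT25}}]\label{thm:LT}
A stable parabolic bundle on a compact Gauduchon surface admits a compatible Hermitian--Einstein metric.
\end{theorem}

\begin{proof}[Proof of the second bijection in Theorem~\ref{thm:A}]
Let $s\ne0$ be a bounded holomorphic section of a Hermitian bundle over $X$ with $\ii\Lambda_\omega F=c\le0$. Then $\Delta|s|^2=|\nabla s|^2-c|s|^2$. By Lemma~\ref{lem:remove}, $s$ is parallel and $c=0$. We use this twice.

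Let $(\F_*,H,\phi)$ be an HE triple, and suppose a saturated rank-one subsheaf has $\pardeg\mathcal S\ge\frac12\pardeg\mathcal P$. Give $\mathcal S$ the metric \eqref{eq:line}. By the definition of its weight, the inclusion $\mathcal S\to\F$ is bounded. Hence it is parallel, and the two degrees are equal. The orthogonal projection onto $\mathcal S$ is then holomorphic and bounded. By Lemma~\ref{lem:extend} it extends to an idempotent of $\F$ preserving $M$. This splits $\F_*$ into two parabolic line bundles of equal degree. So the forgetful map takes values in $\Mpst$.

The map is onto, by Theorem~\ref{thm:LT} for stable bundles and by \eqref{eq:line} and Theorem~\ref{thm:decay} for split ones.

Finally, let $H_0,H_1$ be normalized compatible Hermitian--Einstein metrics on $\F_*$. The identity map $(\F,H_1)\to(\F,H_0)$ is bounded, hence parallel. So $(H_0^{-1}H_1)^{1/2}$ is a holomorphic isometry $(\F|_X,H_1)\to(\F|_X,H_0)$ of determinant one. By Lemma~\ref{lem:extend} it is an isomorphism of triples.
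\end{proof}

\section{Analytic compactification}\label{sec:cpt}

\subsection{Ideal convergence}

Write an element of $\I$ as $\fa=(A,Z_0,Z_1)$, where $A$ is a weighted representative on the underlying pair $(F,M)$. By Lemma~\ref{lem:gauge}, nothing below depends on this choice. Regard cycles as measures, and put
\[
\nu_\fa=\frac1{8\pi^2}|F_A^\perp|^2\,dV+(1-2\beta)Z_0+2\beta Z_1 .
\]
By Lemma~\ref{lem:CW} and \eqref{eq:constraints}, the total mass of $\nu_\fa$ is the same for all $\fa\in\I$.

Let $S=\supp(Z_0+Z_1)$. For $\rho$ below a threshold depending only on $S$, take disjoint balls $B_\rho(x)$ as in Section~\ref{sec:KM}, one for each $x\in S$. Let $K_\rho$ be the complement of their union.

\begin{definition}\label{def:ideal}
A sequence $\fa_n=(A_n,Z_{0,n},Z_{1,n})$ \textbf{converges ideally} to $\fa$ if $\nu_{\fa_n}\rightharpoonup\nu_\fa$ and, for each such $\rho$, the following holds. For large $n$ the cycles $Z_{j,n}$ miss $K_\rho$, and there are unitary $W^{2,p}_\beta$ isomorphisms $\Psi_n:(F,M)\to(F_n,M_n)$ over $K_\rho$ such that $\Psi_n^*A_n\to A$ in $W^{1,p}_\beta(K_\rho)$ and, for $x\in S$,
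\begin{equation}\label{eq:labels}
\begin{aligned}
\mult_xZ_0&=\deg Z_{0,n}|_{B_\rho(x)}+k_x(\Psi_n),\\
\mult_xZ_1&=\deg Z_{1,n}|_{B_\rho(x)}+k_x(\Psi_n)+l_x(\Psi_n).
\end{aligned}
\end{equation}
\end{definition}

These are the conditions behind the Uhlenbeck neighbourhoods of \cite[\S8.2]{LT26}. For fixed $\rho$, they say that the infimum of $\|\Psi^*A_n-A\|$ over all admissible $\Psi$ tends to $0$, the infimum being $\infty$ if there is none. So \emph{a sequence converges ideally to $\fa$ as soon as each subsequence has a further subsequence that does}.

\begin{proposition}\label{prop:seq}
Every sequence in $\I$ has an ideally convergent subsequence.
\end{proposition}

\begin{proof}
We pass to subsequences without comment. The energies and the degrees of the cycles are bounded. So $Z_{j,n}\to Y_j$ in a fixed symmetric power of $\X$, and the measures $|F_{A_n}^\perp|^2\,dV$ converge. Since $D$ is closed, $Y_0|_X=Y_1|_X$. Let $S_0$ be the finite set of points where the limit measure has mass at least $\eps_0$.

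By Theorem~\ref{thm:KM}(i) and a diagonal argument, $\X\setminus S_0$ has a locally finite cover by balls $U_j$ with $W^{2,p}_\beta$ frames $\psi_{n,j}$ of $(F_n,M_n)$ in which $A_n$ converges. By Lemma~\ref{lem:gauge}, the transition functions $\psi_{n,j}^{-1}\psi_{n,k}$ converge in $W^{2,p}_{\beta,\loc}$. Their limits glue the local limits to an ASD connection $A$ of finite energy, on a pair over $\X\setminus S_0$ with frames $\psi_j$.

Over a punctured ball this pair is topologically trivial, so by \eqref{eq:patch} it has a $W^{2,p}_{\beta,\loc}$ trivialization. Theorem~\ref{thm:KM}(ii) then extends $A$ to a twisted instanton. By Propositions~\ref{prop:extension} and~\ref{prop:weighted}, we may regard $A$ as the weighted representative of an HE triple, on its underlying pair $(F,M)$. By Lemma~\ref{lem:gauge}, the $\psi_j$ are $W^{2,p}_{\beta,\loc}$ frames of $(F,M)$.

The maps $\Psi_{n,j}=\psi_{n,j}\psi_j^{-1}$ satisfy $\Psi_{n,j}^*A_n\to A$, and $\Psi_{n,j}^{-1}\Psi_{n,k}\to1$ in $W^{2,p}_{\beta,\loc}$. Patch them by \eqref{eq:patch}. The result $\Psi_n$ is defined on any given compact subset of $\X\setminus S_0$ for large $n$, and $\Psi_{n,j}^{-1}\Psi_n\to1$ in $W^{2,p}_{\beta,\loc}$. Hence $\Psi_n^*A_n\to A$ in $W^{1,p}_\beta$ on such subsets.

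Theorem~\ref{thm:KM}(iii) gives constant labels $k_x,l_x$ for $x\in S_0$. The labels at other points vanish. Define effective cycles
\[
Z_0=Y_0+\sum_{x\in S_0}k_x\,x,\qquad Z_1=Y_1+\sum_{x\in S_0}(k_x+l_x)\,x .
\]
They agree on $X$, and \eqref{eq:excision} gives \eqref{eq:constraints}. So $\fa=(A,Z_0,Z_1)\in\I$. Since $k+2\beta l=(1-2\beta)k+2\beta(k+l)$, we have $\nu_{\fa_n}\rightharpoonup\nu_\fa$. Each point of $S_0$ carries positive mass, so $S_0\subset\supp(Z_0+Z_1)$. Finally, \eqref{eq:labels} holds by construction.
\end{proof}

\subsection{The metric}

The metric has three terms. The first determines the connection, and the other two determine the two cycles.

For $\fa,\fa'\in\I$, the connections $A,A'$ have the same determinant, so they induce a connection $\nabla$ on $\HH(F,F')$ over $X$. Put
\[
d_1(\fa,\fa')=\inf\Bigl\{\|\nabla s\|_{L^2}+\bigl\|1-|s|\bigr\|_{L^2}\ :\ s\in W^{1,2}_\loc(X,\HH(F,F')),\ |s|\le1\Bigr\}.
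\]
This is finite, and it is symmetric under $s\mapsto s^*$. It satisfies the triangle inequality, because
\[
|\nabla(s's)|\le|\nabla s'|+|\nabla s|,\qquad1-|s's|\le(1-|s'|)+(1-|s|).
\]
Next put
\[
d_2(\fa,\fa')=\sup\Bigl\{\Bigl|\int f\,d(\nu_\fa-\nu_{\fa'})\Bigr|\ :\ \|f\|_{C^1(\X)}\le1\Bigr\}.
\]

For the third term we restrict $A=A_0+a$ to $D$. By the trace theorem, $(A_{\mathrm{sm}}+a)_{11}|_D$ is a unitary connection $A^M$ on $M\to D$ with $L^p$ coefficients. This construction commutes with pullback by a $W^{2,p}_\beta$ isomorphism $\Psi$. To see this, restrict to $D$ the $(1,1)$ entry of $\nabla_0\Psi=\Psi a-a'\Psi$, and use $\Psi_\off|_D=0$.

Let $\Omega=D\times(0,t_0)$ parametrize the geodesic discs $\Sigma\subset D$ of radius less than $t_0$, where $t_0$ is below the injectivity radius. For almost every $\Sigma$ define
\[
\tau_\fa(\Sigma)=\frac{\ii}{2\pi}\int_{\dd\Sigma}A^M+\deg(Z_0-Z_1)|_\Sigma .
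\]
Here $A^M$ is written in a unit frame of $M$ near $\overline\Sigma$. By Fubini's theorem the integral exists for almost every $\Sigma$, and a $W^{1,p}$ change of frame does not affect it. Put
\[
d_3(\fa,\fa')=\int_\Omega\min\{1,|\tau_\fa-\tau_{\fa'}|\},\qquad d=d_1+d_2+d_3 .
\]

\begin{proposition}\label{prop:metric}
The function $d$ is a metric on $\I$. If $\fa_n$ converges ideally to $\fa$, then $d(\fa_n,\fa)\to0$.
\end{proposition}

\begin{proof}
Each term is a pseudometric. Suppose $d(\fa,\fa')=0$. A minimizing sequence for $d_1$ subconverges weakly in $W^{1,2}_\loc(X)$ to a section $s$ with $\nabla s=0$ and $|s|=1$. So the two HE triples are isomorphic, and we may assume $A=A'$. Then $d_2=0$ gives $(1-2\beta)Z_0+2\beta Z_1=(1-2\beta)Z_0'+2\beta Z_1'$, and $d_3=0$ gives $Z_0-Z_1=Z_0'-Z_1'$. Hence $\fa=\fa'$.

Now let $\fa_n\to\fa$ ideally, and fix a small $\rho$. Weak convergence gives $d_2(\fa_n,\fa)\to0$.

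For $d_1$ use $s=\chi\Psi_n$, where $\chi$ vanishes off $K_\rho$, equals $1$ on $K_{2\rho}$, and satisfies $|d\chi|\le C/\rho$. In real dimension four, $\|d\chi\|_{L^2}+\|1-\chi\|_{L^2}\le C\rho$. So $\limsup d_1(\fa_n,\fa)\le C\rho$.

The discs whose boundary meets one of the closed balls $\overline{B_\rho(x)}$ form a subset of $\Omega$ of measure at most $C\rho$. For almost every other disc, the definition of the labels gives
\[
\frac{\ii}{2\pi}\int_{\dd\Sigma}\bigl(A_n^{M_n}-A^M\bigr)=\frac{\ii}{2\pi}\int_{\dd\Sigma}(\Psi_n^*A_n-A)_{11}-\sum_{x\in S\cap\Sigma}l_x(\Psi_n).
\]
By \eqref{eq:labels}, the last sum equals $\deg(Z_{0,n}-Z_{1,n})|_\Sigma-\deg(Z_0-Z_1)|_\Sigma$. Therefore
\[
\tau_{\fa_n}(\Sigma)-\tau_\fa(\Sigma)=\frac{\ii}{2\pi}\int_{\dd\Sigma}(\Psi_n^*A_n-A)_{11}.
\]
By the trace theorem and Fubini's theorem, this tends to $0$ in $L^1$ on the set of these discs. So $\limsup d_3(\fa_n,\fa)\le C\rho$. Now let $\rho\to0$.
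\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:seq} and~\ref{prop:metric}, the metric space $(\I,d)$ is sequentially compact, hence compact. Suppose $d(\fa_n,\fa)\to0$. Every subsequence has an ideally convergent subsequence, whose limit must be $\fa$. So $\fa_n\to\fa$ ideally, and the two notions of convergence agree.

Embed $\MHE(E,L;\mathcal P)$ in $\I$ by taking $Z_0=Z_1=0$. For a point $\fa=(A,0,0)$ of this subset, $S$ is empty and $K_\rho=\X$. If $\fa_n\to\fa$, then for large $n$ the cycles of $\fa_n$ vanish, and $\Psi_n$ is a global continuous isomorphism $(E,L)\to(F_n,M_n)$. By \eqref{eq:patch}, $\fa_n$ has type $(E,L)$. Thus $\MHE(E,L;\mathcal P)$ is open. Moreover, $\mathfrak R(\fa_n)=[\Psi_n^*A_n]\to[A]$ in $\MKM$.

Conversely, the quotient map onto $\MKM$ is open. So $\MKM$ is first countable, and each convergent sequence in it has representatives converging in $W^{1,p}_\beta$. Their curvatures converge in $L^p$, so the sequence converges ideally, with $\Psi_n=1$. The two topologies on the moduli space are first countable and have the same convergent sequences. Hence they coincide.

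The closure of the moduli space in $\I$ is a compact metric space, and so it is Hausdorff and second countable.
\end{proof}

\end{document}
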